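\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\hG}{\widehat{G}}
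\newcommand{\hZ}{\widehat{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title[$L$-packets for $\GSpin_4$ and $\GSpin_6$ without endoscopy]
{$L$-packets for $p$-adic $\GSpin_4$, $\GSpin_6$, and their inner forms without endoscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Asgari and Choiy which parametrizes the $L$-packets of $\GSpin_4$, $\GSpin_6$, and their inner forms. The theorem comes down to an equality of two signs. For five of the six groups we compute the signs using the conjugate transpose of quaternionic matrices. For the sixth we read off their equality from the Harris--Taylor construction of the local Langlands correspondence for $\GL_4$. The theory of $L$-packets for $\SL_n$ and its inner forms is not used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

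This article gives a new proof of the Local Langlands Conjecture (LLC) for the split groups $\GSpin_4$ and $\GSpin_6$ and their inner forms over a finite extension $F$ of $\QQ_p$, in the form established by Asgari and Choiy \cite[Theorems 5.1 and 6.1]{AC}. It covers every $p$, every inner form, and every $L$-parameter (cf. Proposition \ref{packets} and Theorem \ref{main}).

Let $G$ be one of these six groups. The LLC asks for a surjection with finite fibers
\[
\cL:\Irr(G)\longrightarrow\Phi(G)
\]
from irreducible smooth representations to $L$-parameters. It also asks for bijections
\begin{equation}\label{bij}
\Pi_\vp(G):=\cL^{-1}(\vp)\ \longleftrightarrow\ \Irr(\cS_{\vp,\scn},\zeta_G),\qquad \sigma\mapsto\rho_\sigma .
\end{equation}
Here $\cS_{\vp,\scn}$ is Arthur's component group \cite{Art} and $\zeta_G$ is the central character which records the inner form. The group $G$ lies in a product $\tG$ of two inner forms of general linear groups, and $\Pi_\vp(G)$ consists of the constituents of one irreducible representation $\ts$ of $\tG(F)$. Asgari and Choiy obtain \eqref{bij} together with a decomposition of the space of $\ts$ as $\bigoplus_\sigma\rho_\sigma\boxtimes\sigma$.

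The construction of packets by restriction goes back to Labesse and Langlands \cite{LL} for the forms of $\SL_2$, and to Gelbart and Knapp \cite{GK} for $\SL_n$. For inner forms of $\SL_n$, Hiraga and Saito \cite[Lemmas 12.5 and 12.6]{HS} showed that the component group acts on the representation being restricted. Their proof needs endoscopic transfer and global arguments, and Aubert, Baum, Plymen, and Solleveld \cite[\S3]{ABPS} extended the result to all parameters. The proof in \cite{AC} embeds $\cS_{\vp,\scn}$ in the component group for the derived group of $G$ and restricts this action. Thus it depends on the whole endoscopic argument of \cite{HS}. We know of no earlier proof which avoids that argument.

We construct the action directly. Each character $\chi$ of $\tG(F)/G(F)$ with $\ts\otimes\chi\cong\ts$ gives an intertwining operator $T_\chi$, and these operators span the commutant of $G(F)$. As in \cite{HS}, the problem is to match their commutators with those in $\cS_{\vp,\scn}$. For our groups $\chi$ is quadratic, so the commutators are signs. Two observations determine them.
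\begin{enumerate}
\item For matrices over a quaternion algebra, split or not, the conjugate transpose induces an operation $T\mapsto T^*$ on operators. The Skolem--Noether theorem gives $T_\chi^*=\pm T_\chi$ with an explicit sign. The identity $(T_\chi T_\eta)^*=T_\eta^*T_\chi^*$ then gives the commutator, whether or not the representation is tempered.
\item For a division algebra of degree $4$, the representation and its parameter occur together, with coefficient $\pm1$, in the Euler characteristic of the Lubin--Tate tower. The tower is disconnected, so its cohomology is an induced representation. If the two signs differed, that coefficient would be even.
\end{enumerate}
The first observation settles five of the six groups. For them, all we need of the LLC for inner forms of $\GL_n$ is that it is a bijection compatible with twists. The second uses a deep theorem of Harris and Taylor \cite{HT}. That theorem is part of their construction of the LLC for $\GL_n$, on which the definition of $\cL$ already rests, and it does not concern restriction or component groups. Our method does not give the endoscopic character identities of \cite{HS}, which are not part of the theorem of \cite{AC}.

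Both observations have precedents. Describing contragredients by an anti-involution is due to Gelfand and Kazhdan \cite{GKa}, and to Mui\'c and Savin \cite{MS} in the quaternionic case. Adler and Prasad \cite{AP} used anti-involutions to prove multiplicity one for restriction from similitude groups. The twisted characters in Section \ref{sec quat}, with their vanishing property, are familiar from \cite{LL}, where multiplicity two for the quaternion division algebra was found. Fargues proposed using the Lubin--Tate tower to compare a different pair of signs, the parities of self-dual representations (see \cite{PR}), and Mieda \cite{Mi} did so by means of the cup product.

Section \ref{prelim} describes the groups, and Section \ref{review} states the results that we quote. We compare the signs in Section \ref{signs}. In Section \ref{LLC} we deduce the LLC for all six groups at once.

\section{The Preliminaries}\label{prelim}

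\subsection{Notations and Conventions}\label{notations}
Put $W_F'=W_F\times\SL_2(\CC)$, where $W_F$ is the Weil group. We view a character of $F^\times$ as a character of $W'_F$ by local class field theory. For a central simple $F$-algebra $A$, we also view it as a character of $A^\times$ through the reduced norm $\Nrd$. A character is \emph{quadratic} if its square is trivial. We write $D$ and $D_4$ for the central division algebras of invariants $1/2$ and $1/4$, and we set $[s,t]=sts^{-1}t^{-1}$. All representations have at most countable dimension over $\CC$, so Schur's lemma applies.

Let $(\pi,V)$ be a representation of a group, and let $\chi$ be a character of that group. A \emph{$\chi$-intertwiner} of $\pi$ is an invertible operator $T$ on $V$ such that
\[
T\pi(g)=\chi(g)\pi(g)T\qquad\text{for all }g.
\]
If there is one, we call $\chi$ a \emph{self-twist} of $\pi$. When $\pi$ is irreducible, a $\chi$-intertwiner $T_\chi$ is unique up to a scalar. For two quadratic self-twists $\chi$ and $\eta$ we then put
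\[
c_\pi(\chi,\eta)=[T_\chi,T_\eta]\in\{\pm1\}.
\]
This is a scalar by Schur's lemma, and a sign because $T_\chi^2$ is a scalar. It is unchanged when $\pi$ is replaced by a twist or by its contragredient $\pi^\vee$. It is multiplicative in outer tensor products.

\subsection{Group Structures}\label{groups}
Let $(n_1,n_2,a)$ be $(2,2,1)$ or $(1,4,2)$. Let $A_i$ be a central simple $F$-algebra of degree $n_i$ and invariant $r_i/n_i$, with $0\le r_i<n_i$. Define algebraic groups over $F$ by
\[
\tG=A_1^\times\times A_2^\times,\qquad G=\ker\lambda,\qquad \lambda(g_1,g_2)=\Nrd(g_1)^{-a}\Nrd(g_2).
\]
When the $A_i$ are split, the map
\[
\GL_1\times\SL_{n_1}\times\SL_{n_2}\longrightarrow G,\qquad (z,h_1,h_2)\longmapsto(z^ah_1,zh_2)
\]
is surjective over $\overline F$, as one sees by choosing $z$ with $z^2=\det g_1$. Its kernel is generated by $(-1,(-1)^a,-1)$. Since $\Spin_4=\SL_2\times\SL_2$ and $\Spin_6=\SL_4$, this is the usual presentation of $\GSpin_4$ or $\GSpin_6$. The groups $G$ and $\tG$ have the same adjoint group, so varying $(A_1,A_2)$ gives all the inner forms. In the notation of \cite{AC}, the non-split ones are as follows.
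\[
\begin{array}{c|cccc}
G&\GSpin_4^{2,1}&\GSpin_4^{1,1}&\GSpin_6^{2,0}&\GSpin_6^{1,0}\\ \hline
(A_1,A_2)&(M_2(F),D)&(D,D)&(F,M_2(D))&(F,D_4)
\end{array}
\]
The pairs $(D,M_2(F))$ and $(F,D_4^{\mathrm{op}})$ give groups isomorphic to the first and the last, and we allow them too.

The map $\lambda:\tG(F)\to F^\times$ is surjective. It sends the center $Z=F^\times\times F^\times$ onto $F^{\times2}$. Hence
\begin{equation}\label{index}
\tG(F)/ZG(F)\cong F^\times/F^{\times2},
\end{equation}
and $ZG(F)$ is open of finite index.

\subsection{$L$-groups and Component Groups}\label{Lgroups}
The dual group of $G$, and the simply connected cover of its derived group, are
\[
\hG=\frac{\GL_{n_1}(\CC)\times\GL_{n_2}(\CC)}{\{(z^{-a},z):z\in\CC^\times\}},\qquad
\hG_\scn=\SL_{n_1}(\CC)\times\SL_{n_2}(\CC).
\]
The Kottwitz isomorphism \cite[Theorem 1.2]{Ko} attaches to $G$ the character
\[
\zeta_G(z_1,z_2)=z_1^{r_1}z_2^{r_2}
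\]
of the center $\hZ$ of $\hG_\scn$. (Under the opposite sign convention one inverts both $\zeta_G$ and the character $\delta_A$ of Section \ref{sec compare}. The proof is unchanged.)

Let $\Phi(G)$ be the set of conjugacy classes of $L$-parameters $\vp:W'_F\to\hG$ which are relevant for $G$. Let $S_{\vp,\scn}$ consist of the elements of $\hG_\scn$ whose image in $\hG$ centralizes $\vp$. Equivalently, it is the preimage of $\mathrm{Cent}(\vp,\hG)/Z(\hG)$. Put $\cS_{\vp,\scn}=\pi_0(S_{\vp,\scn})$, and let $\hZ_{\vp,\scn}$ be the image of $\hZ$ in this group. The set $\Irr(\cS_{\vp,\scn},\zeta_G)$ consists of the irreducible representations on which $\hZ$ acts by $\zeta_G$.

\section{Review of Known Results}\label{review}

\subsection{Restriction to a Subgroup of Finite Index}
The following lemma is standard (cf. \cite[\S2]{GK} and \cite[Chapter 2]{HS}).

\begin{lm}\label{clifford}
Let $N$ be a normal subgroup of a group $\Gamma$ with finite abelian quotient, and let $(\pi,V)$ be an irreducible representation of $\Gamma$. Then
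\[
\pi|_N\cong m(\tau_1\oplus\dots\oplus\tau_l),
\]
where the $\tau_j$ are irreducible, inequivalent, and permuted by $\Gamma$. The operators $T_\chi$, for the self-twists $\chi$ trivial on $N$, form a basis of $\End_N(V)\cong M_m(\CC)^l$.
\end{lm}

\begin{proof}
The first assertion is Clifford's theorem. For the second, decompose $\End_N(V)$ into eigenspaces for the conjugation action of $\Gamma/N$. The non-zero eigenvectors are exactly the intertwiners.
\end{proof}

\subsection{Results of Harish-Chandra and Labesse}\label{HCL}
The character of an admissible representation of finite length of a connected reductive group over $F$ is a locally integrable function, locally constant on the regular semisimple set \cite[Theorem 16.3]{HC}.

Given a surjection of dual groups whose kernel is a central torus, every $L$-parameter with values in the quotient can be lifted \cite[Th\'eor\`eme 8.1]{La}.

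\subsection{The LLC for Inner Forms of $\GL_n$}\label{GLn}
Let $A$ be a central simple $F$-algebra of degree $n$. The set $\Phi(A^\times)$ consists of the $n$-dimensional semisimple representations $\phi$ of $W'_F$ in which every irreducible summand has dimension divisible by the index of $A$. The LLC for $\GL_n$ \cite{HT,He}, the Jacquet--Langlands correspondence \cite{DKV}, and the Langlands classification give a bijection $\Irr(A^\times)\to\Phi(A^\times)$; see \cite[\S2]{ABPS}. It commutes with twisting by characters of $F^\times$. In particular, a representation and its parameter have the same self-twists.

\subsection{A Theorem of Harris and Taylor}\label{LT}
This subsection is needed only for $\GSpin_6^{1,0}$. Fix a uniformizer $\varpi$ of $F$, a prime $\ell\ne p$, and an isomorphism $\overline\QQ_\ell\cong\CC$. Put
\[
\Gamma=\GL_4(F)\times D_4^\times\times W_F,\qquad
\nu(g,d,w)=\det(g)^{-1}\Nrd(d)\Art^{-1}(w)\in F^\times,
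\]
where $\Art$ is the reciprocity map. Let $(M_K)_K$ be the Lubin--Tate tower of height $4$ over the completion of $\overline F$, with quasi-isogenies of all heights allowed. The group $\Gamma$ acts on
\[
H^i=\varinjlim_K H^i_c(M_K/\varpi^\ZZ,\overline\QQ_\ell),\qquad 0\le i\le 6,
\]
where $\varpi^\ZZ\subset D_4^\times$. The vectors fixed by any compact open subgroup of $\GL_4(F)$ form a finite-dimensional space. We use two facts.

\begin{enumerate}
\item[(LT1)] The determinant morphism maps $(M_K)_K$ equivariantly to the tower of height one. At infinite level the points of the latter form an $F^\times$-torsor, on which $\Gamma$ acts through $\nu$.

\item[(LT2)] Let $\pi\in\Irr(D_4^\times)$ be trivial on $\varpi$, with Jacquet--Langlands transfer $\pi'$ to $\GL_4(F)$. Write its parameter as $\phi_0\boxtimes\mathrm{Sym}^b$, with $\phi_0$ an irreducible representation of $W_F$. Then, for a suitable unramified twist $\phi_0'$ of $\phi_0$, the Jordan--H\"older multiplicities of $R=(\pi')^\vee\boxtimes\pi\boxtimes\phi'_0$ satisfy
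\[
\sum_i(-1)^i[H^i:R]=\pm1.
\]
\end{enumerate}

For (LT1) see \cite{St}, \cite[\S2]{BW}, and \cite[\S1.2]{To}. It is often stated for the part of the tower where the quasi-isogeny has height zero, from which the whole tower is induced. Statement (LT2) is the discrete series term of \cite[Theorems VII.1.3 and VII.1.5]{HT}. Harris and Taylor work with vanishing cycles, to which compactly supported cohomology is dual; see \cite{Da}. Other normalizations invert factors of $\nu$, or replace factors of $R$ by contragredients and unramified twists. None of these changes affects our argument.

\section{Commutators of Intertwining Operators}\label{signs}

\subsection{Matrices over a Quaternion Algebra}\label{sec quat}
Let $Q$ be $M_2(F)$ or $D$, and put $\varepsilon=1$ or $-1$ accordingly.

\begin{pro}\label{quat}
Let $A=M_k(Q)$ and $(\pi,V)\in\Irr(A^\times)$. If $\chi$ and $\eta$ are distinct non-trivial quadratic self-twists of $\pi$, then $c_\pi(\chi,\eta)=\varepsilon^k$.
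\end{pro}

\begin{proof}
Let $g^*={}^t\bar g$, where the bar is the canonical involution of $Q$. This anti-involution of $A$ preserves reduced characteristic polynomials, so each regular semisimple $g$ is conjugate to $g^*$. Hence the representation $g\mapsto\pi(g^*)^{-1}$ has the same character as $\pi^\vee$, and there is an isomorphism $J$ from it to $\pi^\vee$. For an operator $T$ whose transpose preserves the smooth dual of $V$, put $T^*=J^{-1}\circ{}^tT\circ J$. This operation is linear, reverses products, and satisfies $\pi(g)^*=\pi(g^*)$. It applies to $T_\chi$, which commutes with an open subgroup.

We claim that every non-trivial quadratic self-twist $\chi$ satisfies
\begin{equation}\label{adjoint}
T_\chi^*=\bigl(\varepsilon\chi(-1)\bigr)^k\,T_\chi .
\end{equation}
Applying this to $\chi$, $\eta$, and $\chi\eta$ gives
\[
\varepsilon^k(\chi\eta)(-1)^k\,T_\chi T_\eta=(T_\chi T_\eta)^*=T_\eta^*T_\chi^*=(\chi\eta)(-1)^k\,T_\eta T_\chi,
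\]
which is the proposition.

To prove \eqref{adjoint}, scale $T_\chi$ so that $T_\chi^2=1$, and consider the distribution
\[
\Theta(f)=\tr\bigl(\pi(f)T_\chi\bigr),\qquad f\in C_c^\infty(A^\times).
\]
It is non-zero, since the $\pi(f)$ give all endomorphisms of $V^K$ for each compact open subgroup $K$. Elements outside $\ker\chi\subset A^\times$ exchange the two eigenspaces of $T_\chi$, so $\Theta$ vanishes off $\ker\chi$. On $\ker\chi$ it is the difference of the characters of these eigenspaces.

Let $E/F$ be the quadratic extension attached to $\chi$. Then $\ker\chi$ is the quotient, by a compact central subgroup, of the $F$-points of the connected reductive group $\{(g,z)\in A^\times\times E^\times:\Nrd g=N_{E/F}z\}$. By Harish-Chandra's theorem, $\Theta$ is therefore given by a function on the regular semisimple set. Its definition shows that
\begin{equation}\label{equiv}
\Theta(xgx^{-1})=\chi(x)\Theta(g).
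\end{equation}
Transposing the relation that defines $T_\chi$ shows that $T_\chi^*$ is again a $\chi$-intertwiner, so $T_\chi^*=\kappa T_\chi$ for a scalar $\kappa$. Since $\pi(f)T_\chi$ and its transpose have the same trace,
\begin{equation}\label{star}
\Theta(g)=\kappa\,\Theta(g^*).
\end{equation}

Choose a regular semisimple $g$ with $\Theta(g)\ne0$. By \eqref{equiv}, $\chi$ is trivial on the centralizer $F[g]^\times$. Thus $\chi\circ N_{L/F}=1$ for each field factor $L$ of $F[g]$. By class field theory each $L$ contains $E$, so $E$ embeds in $F[g]$. We may also embed $E$ in $Q$, and $Q$ diagonally in $A$. By the Skolem--Noether theorem we can conjugate $g$ so that $F[g]$ contains this second copy of $E$.

Choose $j\in Q^\times$ with $jzj^{-1}=\bar z$ for $z\in E$, and choose $x\in A^\times$ with $xgx^{-1}=g^*$. Conjugation by $x$ agrees with $*$ on all of $F[g]$, so it agrees with conjugation by $j$ on $E$. Hence $j^{-1}x$ centralizes $E$, and its reduced norm is a norm from $E$. Now \eqref{equiv} and \eqref{star} give $\kappa=\chi(x)=\chi(j)$. The reduced norm of $j$ in $A$ is $(-j^2)^k$, and $j^2\in F^\times$ is a norm from $E$ exactly when $Q$ is split. Therefore $\kappa=(\varepsilon\chi(-1))^k$.
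\end{proof}

\subsection{Division Algebras of Degree Four}

\begin{pro}\label{div}
Let $A$ be $D_4$ or $D_4^{\mathrm{op}}$, and let $\pi\in\Irr(A^\times)$ have parameter $\phi$. Then $c_\pi(\chi,\eta)=c_\phi(\chi,\eta)$ for all quadratic self-twists $\chi,\eta$ of $\pi$.
\end{pro}

\begin{proof}
Transposition turns a representation of $(D_4^{\mathrm{op}})^\times$ into one of $D_4^\times$. It preserves the signs and the character, hence also the parameter. So we may take $A=D_4$. After an unramified twist, $\pi$ is trivial on $\varpi$. We use the notation of Section \ref{LT} and put $N=\nu^{-1}(F^{\times2})$.

The element $\nu(1,\varpi,1)=\varpi^4$ is a square. So by (LT1) the tower $(M_K/\varpi^\ZZ)_K$, for small $K$, is a disjoint union of subtowers which $\Gamma/N\cong F^\times/F^{\times2}$ permutes simply transitively. If $U^i$ is the cohomology of one of them, then
\[
H^i=\Ind_N^\Gamma U^i .
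\]

Write $R|_N=m(\tau_1\oplus\dots\oplus\tau_l)$ as in Lemma \ref{clifford}. We claim that $m$ divides $[H^i:R]$. For small $K$, every $\tau_j^K$ is non-zero while $(U^i)^K$ is finite-dimensional. Hence $U^i$ has a finite filtration in which each quotient either is some $\tau_j$ or has no $\tau_j$ as a subquotient. Induce this filtration to $\Gamma$. Each $\Ind_N^\Gamma\tau_j$ is semisimple, and contains $R$ exactly $m$ times by Frobenius reciprocity. The other quotients contribute no copy of $R$, because $\Gamma$ permutes the $\tau_j$. This proves the claim.

By (LT2) we get $m=1$, so $\End_N(R)$ is commutative. This algebra contains the intertwiners for the self-twists $\chi\circ\nu=\chi\boxtimes\chi\boxtimes\chi$ and $\eta\circ\nu=\eta\boxtimes\eta\boxtimes\eta$ of $R$. Therefore
\[
1=c_R(\chi\circ\nu,\eta\circ\nu)=c_{\pi'}(\chi,\eta)\,c_\pi(\chi,\eta)\,c_{\phi_0}(\chi,\eta).
\]
Finally, $c_{\phi_0}=c_\phi$, and $c_{\pi'}=1$ by Proposition \ref{quat} with $Q=M_2(F)$ and $k=2$.
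\end{proof}

\subsection{Comparison with the $L$-parameter}\label{sec compare}
Let $A$ have degree $n$ and invariant $r/n$, with $0\le r<n$. Write $\phi\in\Phi(A^\times)$ as $\bigoplus_j\psi_j\otimes\CC^{e_j}$, with the $\psi_j$ irreducible and inequivalent. Its centralizer in $\GL_n(\CC)$ is the connected group $C_\phi=\prod_j\GL_{e_j}(\CC)$. The numbers $r\dim\psi_j/n$ are integers, so we may define a character of $C_\phi$ by
\[
\delta_A\bigl((h_j)_j\bigr)=\prod_j\det(h_j)^{r\dim\psi_j/n}.
\]
It satisfies
\begin{equation}\label{delta}
\delta_A^{\,n}={\det}^{r},\qquad\text{and}\qquad \delta_A(z)=z^r\ \text{ for scalars } z.
\end{equation}
As $C_\phi$ is connected, the first identity determines $\delta_A$. Hence $\delta_A$ is invariant under the normalizer of $C_\phi$.

If $s$ is a $\chi$-intertwiner and $t$ an $\eta$-intertwiner of $\phi$, then $[s,t]\in C_\phi$. Both $s$ and $t$ normalize $C_\phi$ and are unique modulo $C_\phi$. So $\delta_A([s,t])$ depends only on $\chi$ and $\eta$.

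\begin{pro}\label{compare}
Suppose $n\in\{1,2,4\}$, and let $\pi\in\Irr(A^\times)$ have parameter $\phi$. For quadratic self-twists $\chi,\eta$ of $\pi$, and $s,t$ as above,
\[
c_\pi(\chi,\eta)=\delta_A([s,t]).
\]
\end{pro}

\begin{proof}
Both sides are $1$ unless $\chi$ and $\eta$ are distinct and non-trivial, so assume that they are. Then $n\ne1$. If $A$ is split, both sides are $1$ by Proposition \ref{quat}. If $A$ is a division algebra of degree $4$, then $r$ is odd and $[s,t]$ is the sign $c_\phi(\chi,\eta)$, so Proposition \ref{div} applies.

There remains $A=M_k(D)$ with $r=k\in\{1,2\}$, where the left side is $(-1)^k$. By \eqref{delta}, it is enough to choose $s,t$ with $[s,t]=-1$ when $k=1$, and with $[s,t]=\pm1$ when $k=2$.

For $k=1$, the parameter $\phi$ is irreducible, so $[s,t]=\pm1$. The matrices $1,s,t,st$ are intertwiners for four different characters. They are therefore linearly independent and span $M_2(\CC)$. Hence $s$ and $t$ do not commute.

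For $k=2$, there is nothing to prove if $\phi$ is irreducible. Otherwise $\phi=\psi\oplus\psi'$ with $\psi,\psi'$ irreducible of dimension $2$. If $\chi$ and $\eta$ are self-twists of $\psi$, they are also self-twists of $\psi'$, and block diagonal $s,t$ give $[s,t]=-1$ by the case $k=1$. If not, we may assume by symmetry that $\eta\psi\not\cong\psi$, and then that $\phi=\psi\oplus\eta\psi$. One of $\chi$ and $\chi\eta$ is a self-twist of $\psi$; let $u$ be its intertwiner. Let $t$ exchange the two summands, and let $s$ be $\diag(u,u)$ or $\diag(u,u)t$ accordingly. Then $[s,t]=1$.
\end{proof}

\section{Local Langlands Correspondence for \texorpdfstring{$\GSpin_4$, $\GSpin_6$}{GSpin4, GSpin6}, and their inner forms}\label{LLC}

Let $G\subset\tG$ be any of the pairs in Section \ref{groups}.

\subsection{Construction of the $L$-packets}
We use the packets of \cite{AC}, and include the usual verification. Given $\sigma\in\Irr(G)$, choose $\ts=\pi_1\boxtimes\pi_2\in\Irr(\tG)$ whose restriction contains $\sigma$. Let $\phi_i$ be the parameter of $\pi_i$, and let $\cL(\sigma)$ be the projection of $(\phi_1,\phi_2)$ to $\hG$.

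\begin{pro}\label{packets}
The map $\cL:\Irr(G)\to\Phi(G)$ is well defined and surjective. Its fiber through $\sigma$ is the finite set of irreducible constituents of $\ts|_{G(F)}$.
\end{pro}

\begin{proof}
Extend the character by which $Z\cap G(F)$ acts on $\sigma$ to $Z$. This extends $\sigma$ to $ZG(F)$. By \eqref{index}, the induced representation of $\tG(F)$ is semisimple of finite length, and any irreducible summand serves as $\ts$.

Let $\ts'$ be another choice. After twisting it by $\omega\circ\lambda$, for a character $\omega$ of $F^\times$, it has the same central character as $\ts$. Then $\Hom_{ZG(F)}(\ts,\ts')\ne0$, and this space contains an eigenvector for $\tG(F)/ZG(F)$. Thus the possible choices of $\ts$ form one orbit under twisting by the characters $\omega\circ\lambda$.

By Labesse's theorem each $\vp\in\Phi(G)$ has a lift $(\phi_1,\phi_2)$. The lift is relevant for $\tG$, because relevance depends only on the adjoint group. The other lifts are the pairs $(\omega^{-a}\phi_1,\omega\phi_2)$. The bijection of Section \ref{GLn} matches the two sets of orbits. Finiteness follows from Lemma \ref{clifford}.
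\end{proof}

\subsection{Internal Structure of the $L$-packets}
Fix $\vp\in\Phi(G)$, a lift $(\phi_1,\phi_2)$, and the corresponding representation $\ts=\pi_1\boxtimes\pi_2$ on $V_{\ts}$. Let $X$ be the group of characters $\chi$ of $F^\times$ such that
\[
\chi^{-a}\phi_1\cong\phi_1\qquad\text{and}\qquad\chi\phi_2\cong\phi_2 .
\]
Equivalently, $\chi\circ\lambda$ is a self-twist of $\ts$. We write $T_\chi$ for its intertwiner. Since $an_1=2$, taking determinants in the first condition gives $\chi^2=1$. So $X$ is a finite elementary abelian $2$-group.

\begin{thm}\label{main}
There are an action of $\cS_{\vp,\scn}$ on $V_{\ts}$, commuting with $G(F)$, and a bijection
\[
\Pi_\vp(G)\longrightarrow\Irr(\cS_{\vp,\scn},\zeta_G),\qquad\sigma\longmapsto\rho_\sigma,
\]
for which
\[
V_{\ts}\cong\bigoplus_{\sigma\in\Pi_\vp(G)}\rho_\sigma\boxtimes\sigma
\]
as a representation of $\cS_{\vp,\scn}\times G(F)$.
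\end{thm}

\begin{proof}
A pair $s=(s_1,s_2)\in\hG_\scn$ lies in $S_{\vp,\scn}$ exactly when, for some $\chi_s\in X$, the matrix $s_1$ is a $\chi_s^a$-intertwiner of $\phi_1$ and $s_2$ is a $\chi_s$-intertwiner of $\phi_2$. The homomorphism $s\mapsto\chi_s$ is onto $X$, because intertwiners can be scaled to have determinant one. Its kernel is
\[
C=(C_{\phi_1}\times C_{\phi_2})\cap\hG_\scn .
\]
The quotient $C/\hZ\cong(C_{\phi_1}/\CC^\times)\times(C_{\phi_2}/\CC^\times)$ is connected. Hence $\pi_0(C)=\hZ_{\vp,\scn}$, and we have a central extension
\[
1\longrightarrow\hZ_{\vp,\scn}\longrightarrow\cS_{\vp,\scn}\longrightarrow X\longrightarrow1 .
\]

By \eqref{delta}, the character $\delta_{A_1}\boxtimes\delta_{A_2}$ has finite order on $C$ and equals $\zeta_G$ on $\hZ$. It therefore factors through $\pi_0(C)$, which shows that $\zeta_G$ descends to $\hZ_{\vp,\scn}$. Proposition \ref{compare}, applied to $\pi_1$ and $\pi_2$, now gives
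\begin{equation}\label{key}
\zeta_G([s,t])=c_{\pi_1}(\chi_s^a,\chi_t^a)\,c_{\pi_2}(\chi_s,\chi_t)=[T_{\chi_s},T_{\chi_t}],
\qquad s,t\in\cS_{\vp,\scn}.
\end{equation}

Choose a basis $\chi_1,\dots,\chi_h$ of $X$, and lifts $u_1,\dots,u_h\in\cS_{\vp,\scn}$. The group $\cS_{\vp,\scn}$ is generated by the $u_j$ and the central subgroup $\hZ_{\vp,\scn}$. Its remaining defining relations give the values of $u_j^2$ and $[u_i,u_j]$ in that subgroup. Scale $T_{\chi_j}$ so that $T_{\chi_j}^2=\zeta_G(u_j^2)$. By \eqref{key}, the assignments
\[
z\longmapsto\zeta_G(z)\quad(z\in\hZ_{\vp,\scn}),\qquad u_j\longmapsto T_{\chi_j}
\]
respect all the relations. They define an action in which each $s$ acts by a multiple of $T_{\chi_s}$.

This action gives a homomorphism of algebras
\begin{equation}\label{alg}
\CC[\cS_{\vp,\scn}]\big/\bigl(z-\zeta_G(z):z\in\hZ_{\vp,\scn}\bigr)\longrightarrow\End_{G(F)}(V_{\ts}).
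\end{equation}
The source is spanned by one lift of each element of $X$. By Lemma \ref{clifford} with $N=ZG(F)$, these lifts map to a basis of the target. So \eqref{alg} is an isomorphism.

Put $\rho_\sigma=\Hom_{G(F)}(\sigma,V_{\ts})$. Since $V_{\ts}$ is semisimple of finite length over $G(F)$, it equals $\bigoplus_{\sigma\in\Pi_\vp(G)}\rho_\sigma\otimes\sigma$, and the $\rho_\sigma$ run once through the simple modules of the target of \eqref{alg}. The simple modules of the source are the members of $\Irr(\cS_{\vp,\scn},\zeta_G)$. This proves the theorem.
\end{proof}

\begin{rem}
Consider the actions in which $\hZ$ acts by $\zeta_G$ and each $s$ acts by a multiple of $T_{\chi_s}$. Any two differ by a character of $X$. The action in \cite{AC} is of this kind and is specified only up to such a character, so we obtain the same parametrization. If $G$ is split and $\ts$ is generic, exactly one of these actions fixes a given Whittaker functional, because that functional is unique up to a scalar. For this action the corresponding generic member of the packet has $\rho_\sigma=1$. The statements in \cite{AC} on discreteness, temperedness, Plancherel measures, and local factors concern only the map $\cL$, and we do not revisit them.
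\end{rem}

\subsection{$L$-packet Sizes}
The signs also give the size of each packet and the common multiplicity $m=\dim\rho_\sigma$. Let $L$ be the compositum of all quadratic extensions of $F$.

\begin{pro}\label{sizes}
If $G=\GSpin_6^{1,0}$, then $|\Pi_\vp(G)|$ is the number of inequivalent constituents of $\phi_2|_{W'_L}$, and $m$ is their common multiplicity. If $G=\GSpin_4^{2,1}$ and $|X|=4$, then $|\Pi_\vp(G)|=1$ and $m=2$. In all other cases, $|\Pi_\vp(G)|=|X|$ and $m=1$.
\end{pro}

\begin{proof}
By Lemma \ref{clifford}, $|X|=m^2|\Pi_\vp(G)|$, and $|\Pi_\vp(G)|$ is the dimension of the center of $\End_{G(F)}(V_{\ts})$. This dimension is the number of $\chi\in X$ for which $T_\chi$ commutes with every $T_\eta$. For $\GSpin_6^{1,0}$, Proposition \ref{div} shows that the same count applies to $\phi_2|_{W'_L}$.

For the other groups, let $\chi,\eta\in X$ be distinct and non-trivial. By Proposition \ref{quat}, $T_\chi$ and $T_\eta$ anticommute for $\GSpin_4^{2,1}$ and commute otherwise. For $\GSpin_4^{2,1}$ we have $|X|\le4$, since the intertwiners of $\phi_2$ for distinct characters are linearly independent in $M_2(\CC)$. The assertions follow.
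\end{proof}

\begin{rem}
For $\GSpin_4^{1,1}$ with $|X|=4$, the packet has four members. This agrees with Lu \cite{Lu}. The preprint version of \cite[\S5.3]{AC} lists one member in this case.
\end{rem}

\begin{thebibliography}{ABPS16}

\bibitem[AP06]{AP}
Jeffrey D. Adler and Dipendra Prasad, \emph{On certain multiplicity one theorems}, Israel J. Math. \textbf{153} (2006), 221--245.

\bibitem[Art06]{Art}
James Arthur, \emph{A note on $L$-packets}, Pure Appl. Math. Q. \textbf{2} (2006), no.~1, 199--217.

\bibitem[AC17]{AC}
Mahdi Asgari and Kwangho Choiy, \emph{The local Langlands conjecture for $p$-adic $\GSpin_4$, $\GSpin_6$, and their inner forms}, Forum Math. \textbf{29} (2017), no.~6, 1261--1290.

\bibitem[ABPS16]{ABPS}
Anne-Marie Aubert, Paul Baum, Roger Plymen, and Maarten Solleveld, \emph{The local Langlands correspondence for inner forms of $\SL_n$}, Res. Math. Sci. \textbf{3} (2016), Paper No.~32; arXiv:1305.2638.

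\bibitem[BW16]{BW}
Mitya Boyarchenko and Jared Weinstein, \emph{Maximal varieties and the local Langlands correspondence for $GL(n)$}, J. Amer. Math. Soc. \textbf{29} (2016), no.~1, 177--236.

\bibitem[Dat07]{Da}
Jean-Fran\c{c}ois Dat, \emph{Th\'eorie de Lubin--Tate non-ab\'elienne et repr\'esentations elliptiques}, Invent. Math. \textbf{169} (2007), 75--152.

\bibitem[DKV84]{DKV}
Pierre Deligne, David Kazhdan, and Marie-France Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, Travaux en Cours, Hermann, Paris, 1984, pp.~33--117.

\bibitem[GK82]{GK}
Stephen S. Gelbart and Anthony W. Knapp, \emph{$L$-indistinguishability and $R$ groups for the special linear group}, Adv. in Math. \textbf{43} (1982), no.~2, 101--121.

\bibitem[GK75]{GKa}
Israel M. Gelfand and David Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, Lie groups and their representations (Budapest, 1971), Halsted, New York, 1975, pp.~95--118.

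\bibitem[HC99]{HC}
Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, University Lecture Series, vol.~16, Amer. Math. Soc., 1999. Notes by Stephen DeBacker and Paul J. Sally, Jr.

\bibitem[HT01]{HT}
Michael Harris and Richard Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Annals of Mathematics Studies, vol.~151, Princeton University Press, 2001.

\bibitem[Hen00]{He}
Guy Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. \textbf{139} (2000), no.~2, 439--455.

\bibitem[HS12]{HS}
Kaoru Hiraga and Hiroshi Saito, \emph{On $L$-packets for inner forms of $SL_n$}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1013.

\bibitem[Kot86]{Ko}
Robert E. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986), no.~3, 365--399.

\bibitem[Lab85]{La}
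Jean-Pierre Labesse, \emph{Cohomologie, $L$-groupes et fonctorialit\'e}, Compositio Math. \textbf{55} (1985), no.~2, 163--184.

\bibitem[LL79]{LL}
Jean-Pierre Labesse and Robert P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979), no.~4, 726--785.

\bibitem[Lu19]{Lu}
Hengfei Lu, \emph{Some applications of theta correspondence to branching laws}, arXiv:1904.03216.

\bibitem[Mie20]{Mi}
Yoichi Mieda, \emph{Parity of the Langlands parameters of conjugate self-dual representations of $\GL(n)$ and the local Jacquet--Langlands correspondence}, J. Inst. Math. Jussieu \textbf{19} (2020); arXiv:1603.04691.

\bibitem[MS00]{MS}
Goran Mui\'c and Gordan Savin, \emph{Complementary series for Hermitian quaternionic groups}, Canad. Math. Bull. \textbf{43} (2000), no.~1, 90--99.

\bibitem[PR12]{PR}
Dipendra Prasad and Dinakar Ramakrishnan, \emph{Self-dual representations of division algebras and Weil groups: a contrast}, Amer. J. Math. \textbf{134} (2012); arXiv:0807.0240.

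\bibitem[Str08]{St}
Matthias Strauch, \emph{Geometrically connected components of Lubin--Tate deformation spaces with level structures}, Pure Appl. Math. Q. \textbf{4} (2008); arXiv:math/0611121.

\bibitem[Tok20]{To}
Kazuki Tokimoto, \emph{Affinoids in the Lubin--Tate perfectoid space and special cases of the local Langlands correspondence}, Math. Ann. \textbf{377} (2020); arXiv:1609.02524.

\end{thebibliography}
\end{document}
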